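\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper, margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)}, leftmargin=*}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{openproblem}{Open problem}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}

\title{Curvature forces products of eigenfunctions to spread}
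\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greilhuber and Speciel proved that a closed Riemannian manifold is flat if it has a Laplace eigenbasis whose pairwise products have a bounded number of terms. We show that no coefficient needs to vanish for this conclusion to hold. For every $0<p<2$, flatness is equivalent to the existence of an eigenbasis whose products have coefficients uniformly bounded in $\ell^p$, and this fails for $p=2$. More precisely, in every eigenbasis of a manifold which is not flat, a definite share of the mass of a product with an eigenfunction of frequency $\mu$ lies, on average, outside any $\mu^{1/2-\eps}$ unit frequency windows. We then construct eigenbases on $\mathbb S^2\times\mathbb T^{n-2}$ which show that the exponent $1/2$ is optimal in every dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

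Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\geq2$ and volume $V$. By an \emph{eigenbasis} we mean an orthonormal basis $(\phi_j)_{j=0}^\infty$ of $L^2(M;\mathbb C)$ with $\Delta\phi_j=\mu_j^2\phi_j$ and $0=\mu_0<\mu_1\leq\cdots$. Its \emph{triple product constants} are the coefficients in the expansions
\[
  \phi_j\phi_k=\sum_\ell c_{jk\ell}\,\phi_\ell,\qquad c_{jk\ell}=\langle\phi_j\phi_k,\phi_\ell\rangle .
\]
Greilhuber and Speciel \cite[Theorem B]{GS} showed that $g$ is flat exactly when, in some eigenbasis, the number of nonzero terms in these expansions is bounded independently of $j$ and $k$.

That criterion is sensitive to arbitrarily small coefficients, and its proof uses their exact vanishing. In this paper, we show that flatness can be read from the large coefficients alone, and we determine the power of the frequency at which this ceases to be possible.

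\subsection{Results}
The number of nonzero terms is the case $p=0$ of the sum $\sum_\ell|c_{jk\ell}|^p$. Our first result extends the criterion to the full range of exponents for which it is true.

\begin{maintheorem}\label{thm:lp}
Let $0<p<2$. The metric $g$ is flat if and only if there is an eigenbasis with
\[
  \sup_{j,k}\ \sum_\ell|c_{jk\ell}|^p<\infty .
\]
For $p=2$, this condition also holds on round spheres.
\end{maintheorem}

\noindent For $p=1$, the condition says that multiplication is continuous on the space of absolutely summable eigenfunction expansions. Thus only flat manifolds carry an analogue of the Wiener algebra.

Theorem \ref{thm:lp} follows from a statement about approximation. Call the intervals $[m,m+1)$, with $m\geq0$ an integer, \emph{windows}. For $N\geq0$, set
\[
  e_{jk}(N)=\min_{E}\sum_{\ell:\ \mu_\ell\notin E}|c_{jk\ell}|^2,
  \qquad
  \cE_j(N)=\liminf_{K\to\infty}\frac VK\sum_{k<K}e_{jk}(N),
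\]
where $E$ ranges over unions of at most $N$ windows. The windows need not be adjacent, they may depend on both $j$ and $k$, and each may contain many eigenvalues. By the local Weyl law, the averages over $k$ of $V\|\phi_j\phi_k\|^2$ tend to $1$. Hence $\cE_j(N)\in[0,1]$ is the average share of the mass of $\phi_j\phi_k$ which is missed by the best $N$ windows. Under the hypothesis of \cite{GS}, it vanishes for some fixed $N$.

\begin{maintheorem}\label{thm:spread}
Let $0<\beta<1/2$. The metric $g$ is flat if and only if there is an eigenbasis for which $\cE_j(\mu_j^\beta)\to0$ as $j\to\infty$.
\end{maintheorem}

\noindent Theorem \ref{thm:tech} gives a quantitative form of this result: the share of the mass which must escape is at least the proportion of tangent planes with nonzero curvature. In particular, if $g$ is real-analytic and not flat, then on average all of the mass escapes.

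The range of $\beta$ cannot be extended past $1/2$ in any dimension.

\begin{maintheorem}\label{thm:sharp}
For every $n\geq2$, the product of the round sphere $\mathbb S^2$ and a flat torus $\mathbb T^{n-2}$ has an eigenbasis such that, for some constant $C$ and all $j\geq0$ and $N>0$,
\[
  \cE_j(N)\leq C\,\frac{\sqrt{1+\mu_j}}{N}.
\]
\end{maintheorem}

As in \cite{GS}, we begin by using Egorov's theorem to pass from triple product constants to restrictions of an eigenfunction $f$ to geodesics. The new ingredient is an $L^4$ bound for the Fourier transforms of these restrictions. To prove it, we write the convolution square of a restriction as an integral of $f\otimes f$ along a geodesic of $M\times M$ normal to the diagonal. This makes the problem linear. The Jacobi equation then shows that curvature of either sign gives a dispersive estimate.

\subsection{Open problems}
Two natural questions are not settled here.

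\begin{openproblem}
\emph{Prove or disprove: if $\cE_j(N_j)\to0$ for some $N_j=o(\mu_j^{1/2})$, then $g$ is flat.} By Theorem \ref{thm:sharp}, this would be the best possible form of Theorem \ref{thm:spread}. Our argument loses an arbitrarily small power of $\mu_j$.
\end{openproblem}

\begin{openproblem}
\emph{Does Theorem \ref{thm:lp} remain true if only the expansions of the functions $|\phi_j|^2$ are assumed to be bounded in $\ell^p$?} Our proof lets $k\to\infty$ with $j$ fixed, so it gives no information on these products.
\end{openproblem}

\subsection{Structure}
Section \ref{sec:background} reviews related work and states the quantitative theorem. Section \ref{sec:geodesics} reduces it to an estimate along geodesics, which is proved in Section \ref{sec:dispersion}. We deduce Theorems \ref{thm:lp} and \ref{thm:spread} in Section \ref{sec:flatness}, and construct the eigenbases of Theorem \ref{thm:sharp} in Section \ref{sec:example}.

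\section{Background and technical statements}\label{sec:background}

Schildkraut and Speciel \cite{SS} proved that flat tori are the only manifolds with a real eigenbasis whose products have at most two terms. Greilhuber and Speciel \cite[Theorem 2.2]{GS} obtained flatness from any uniform bound on the number of terms, or on the number of eigenspaces which a product meets. They show that eigenfunctions restrict to finite exponential sums on geodesics, and construct a torus action from these sums. Toth and Zelditch \cite{TZ} had earlier deduced flatness from uniform boundedness of eigenfunctions, under an assumption of quantum integrability.

On a general manifold, Lu, Sogge, and Steinerberger \cite{LSS} bound the dimension of a space needed to approximate products of eigenfunctions, and Wyman \cite{Wyman} describes the distribution of the squared triple product constants after summing over all three indices. Our results are lower bounds for the spread of products, valid in every eigenbasis. They are in the spirit of the Beurling--Helson theorem and its quantitative versions \cite{BH, Kahane}, by which the Wiener norm of $e^{im\varphi}$ must grow with $m$ unless the phase $\varphi$ is linear. Here curvature plays the role of the nonlinearity of $\varphi$.

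Let $\mathcal O$ be the open set of triples $(x,v,\xi)$, with $v,\xi$ unit vectors at $x\in M$, such that $\langle R(v,\xi)\xi,v\rangle\neq0$. Let $\kappa\in[0,1]$ be its measure, for the natural probability measure on all such triples. Then $\kappa>0$ if and only if $g$ is not flat. If $g$ is real-analytic and not flat, then $\kappa=1$. The following theorem contains the nontrivial implications in Theorems \ref{thm:lp} and \ref{thm:spread}.

\begin{theorem}\label{thm:tech}
Every eigenbasis of $(M,g)$ has the following properties.
\begin{enumerate}
\item For every $\beta<1/2$,
\[
  \liminf_{J\to\infty}\frac1J\sum_{1\leq j\leq J}\cE_j(\mu_j^\beta)\geq\kappa .
\]
\item For every $0<p<2$ and $\gamma<\frac1{2p}-\frac14$, the set of $j$ for which
\[
  \sup_k\Bigl(\sum_\ell|c_{jk\ell}|^p\Bigr)^{1/p}\geq\mu_j^{\gamma}
\]
has lower density at least $\kappa$.
\end{enumerate}
\end{theorem}

\noindent On $\mathbb S^2\times\mathbb T^{n-2}$ we have $\kappa=1$. For the basis of Theorem \ref{thm:sharp}, the averages in (a) therefore tend to $1$ when $\beta<1/2$ and to $0$ when $\beta>1/2$.

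\section{Products along geodesics}\label{sec:geodesics}

We identify vectors with covectors and give $SM$ its normalized Liouville measure. Write $\pi$ for the projection to $M$ and $G_t$ for the Hamiltonian flow of $\frac12|\xi|_g^2$, and set $\gamma_\theta(t)=\pi(G_t\theta)$. Let $\iota$ be one tenth of the injectivity radius, and fix $\chi\in C_c^\infty((-\iota,\iota))$ with $\|\chi\|_{L^2}=1$. Using the unitary Fourier transform on $\R$, define a seminorm on $C^\infty(SM)$ by
\[
  [w]^2=\int_{SM}\|\widehat{w_\theta}\|_{L^4(\R)}^2\,d\theta,
  \qquad\text{where}\qquad w_\theta(t)=\chi(t)\,w(G_t\theta).
\]
Our first proposition says that products with $\phi_j$ spread whenever $\phi_j\circ\pi$ is close to a function for which this seminorm is small.

\begin{proposition}\label{prop:transfer}
For each $0<\eps<1$ there is a constant $C_\eps$ such that, for all $j$, $N$, and $w\in C^\infty(SM)$,
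\[
  \sqrt{(1-\eps)(1-\cE_j(N))}\leq \sqrt V\,\|\phi_j\circ\pi-w\|_{L^2(SM)}+C_\eps N^{1/4}[w].
\]
\end{proposition}

\noindent Our second proposition supplies such functions. In it, $\Op$ is the left semiclassical quantization, with parameter $h$, in normal coordinates about $x_0$.

\begin{proposition}\label{prop:L4}
Let $(x_0,v_0,\xi_0)\in\mathcal O$. There are neighborhoods $\mathcal V\subset SM$ of $(x_0,v_0)$ and $\mathcal W\subset T^*M$ of $(x_0,\xi_0)$ with the following property. For all $\psi\in C_c^\infty(\mathcal V)$, $a\in C_c^\infty(\mathcal W)$, and $0<\delta<1/2$, there is a constant $C$ such that
\[
  \bigl[\psi\cdot(\Op(a)f)\circ\pi\bigr]^2\leq Ch^{\delta/2}\|f\|^2
  \qquad\text{whenever}\qquad h^2\Delta f=f .
\]
\end{proposition}

We recall three standard facts; see \cite{CdV, Zelditch, Zworski}. Let $W$ be a classical pseudodifferential operator of order zero with principal symbol $w$. Egorov's theorem states that $W(t)=e^{it\sqrt\Delta}We^{-it\sqrt\Delta}$ is a smooth family of such operators, with principal symbols $w\circ G_t$. Next, each eigenbasis has associated probability measures $\nu_k$ on $SM$, independent of $W$, such that
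\begin{equation}\label{eq:lifts}
  \langle W\phi_k,\phi_k\rangle=\int_{SM}w\,d\nu_k+o(1)\qquad\text{as }k\to\infty .
\end{equation}
The same holds if $W$ is a semiclassical operator with compactly supported symbol and $h=1/\mu_k$. Finally, the local Weyl law states that $\frac1K\sum_{k<K}\nu_k$ converges weakly to the Liouville measure.

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
For an operator $B$ of order zero and $\tau\in\R$, put $B_\tau=(2\pi)^{-1/2}\int\chi(t)e^{-i\tau t}B(t)\,dt$. Then
\begin{equation}\label{eq:Btau}
  \|B_\tau\phi_k\|^2=\sum_\ell|\widehat\chi(\tau+\mu_k-\mu_\ell)|^2\,|\langle B\phi_k,\phi_\ell\rangle|^2 ,
\end{equation}
and in particular $\int\|B_\tau\phi_k\|^2\,d\tau=\|B\phi_k\|^2$. Choose $L$ with $\int_{-L}^L|\widehat\chi|^2\geq1-\eps$.

Now let $B$ be multiplication by $\phi_j$, and write $B=W+W'$, where $W$ has principal symbol $w$. For each $k$, let $E_k$ attain the minimum defining $e_{jk}(N)$, and let $\Omega_k$ be the $L$-neighborhood of $E_k-\mu_k$. Its measure is at most $(2L+1)N$. By \eqref{eq:Btau} and the Cauchy--Schwarz inequality,
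\begin{align*}
  \sqrt{(1-\eps)\bigl(\|\phi_j\phi_k\|^2-e_{jk}(N)\bigr)}
  &\leq\Bigl(\int_{\Omega_k}\|B_\tau\phi_k\|^2\,d\tau\Bigr)^{1/2}\\
  &\leq\|W'\phi_k\|+|\Omega_k|^{1/4}\Bigl(\int_\R\|W_\tau\phi_k\|^4\,d\tau\Bigr)^{1/4}.
\end{align*}
The principal symbol of $W_\tau$ is $\theta\mapsto\widehat{w_\theta}(\tau)$. Since $[\sqrt\Delta,W]$ is bounded, an integration by parts gives $\|W_\tau\|\leq C(1+|\tau|)^{-1}$. We may therefore apply \eqref{eq:lifts} to $W_\tau^*W_\tau$, followed by dominated convergence in $\tau$ and Minkowski's inequality, to find
\[
  \Bigl(\int_\R\|W_\tau\phi_k\|^4\,d\tau\Bigr)^{1/2}\leq\int_{SM}\|\widehat{w_\theta}\|_{L^4}^2\,d\nu_k(\theta)+o(1).
\]
The integrand on the right is continuous. By the local Weyl law, the averages over $k<K$ of the right side tend to $[w]^2$, and those of $\|W'\phi_k\|^2$ tend to $\|\phi_j\circ\pi-w\|_{L^2(SM)}^2$. Taking the root mean square over $k<K$ in the first estimate and letting $K\to\infty$ completes the proof.
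\end{proof}

\section{Dispersion from curvature}\label{sec:dispersion}

This section proves Proposition \ref{prop:L4}. The vector field $Y$ introduced below is a version of the interaction Morawetz multiplier \cite{CKSTT}. The $TT^*$ argument, and the power $h^{1/4}$ which it produces, are familiar from estimates for fold singularities \cite{GrS} and for restrictions of eigenfunctions \cite{BGT}.

\subsection{Pairs of geodesics}
We work in normal coordinates about $x_0$. Write points of $T^*(M\times M)$ as $X=(x,\xi,y,\eta)$, and set
\[
  z=x-y,\qquad \zeta=(x-y,\ \xi-\eta),\qquad X_0=(0,\xi_0,0,\xi_0).
\]
The flow $G_t$ acts on both factors. Choose $D\in C^\infty(M\times M)$ equal to $\frac12d(x,y)^2$ when $d(x,y)\leq5\iota$. Let $Y=\nabla D$, and let $q(X)=\langle(\xi,\eta),Y\rangle$ be its symbol. We write $\Phi_\lambda$ both for the flow of $Y$ and for its cotangent lift, which is the flow of the Hamiltonian vector field $H_q$. Finally, set
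\[
  q_t=q\circ G_t=\partial_t(D\circ G_t),\qquad
  \cG_\eps=\bigl\{X:\ |X-X_0|<\eps,\ z\neq0,\ \bigl|z/|z|-v_0\bigr|<\eps\bigr\}.
\]
The next lemma is the only place in which curvature is used.

\begin{lemma}\label{lem:geometry}
There are $\eps_0,t_0,C>0$ with the following property. Let $X\in\cG_{\eps_0}$, $0<|t|\leq t_0$, $|\lambda|\leq1$, and $\sigma>0$. If $|q|\leq\sigma$ and $|q_t|\leq\sigma$ at both $X$ and $\Phi_\lambda X$, then
\[
  |\lambda|\leq\frac{C\sigma}{|t|\,|\zeta(X)|^2}.
\]
\end{lemma}

\begin{proof}
The function $D\circ G_t$ vanishes to second order on $\{\zeta=0\}$ for every $t$. Hence so do $q$ and $\Theta_t=(q_t-q)/t$, and the latter is smooth across $t=0$. The quadratic part of $D\circ G_t$ at $X_0$ is $\frac12|J(t)|^2$, where $J$ is the Jacobi field along the geodesic through $(x_0,\xi_0)$ with $J(0)=z$ and $J'(0)=\xi-\eta$. Put $R_0(z)=\langle R(z,\xi_0)\xi_0,z\rangle$. Differentiating in $t$ and using the Jacobi equation, we find, as $(t,X)\to(0,X_0)$,
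\[
  q=z\cdot(\xi-\eta)+o(|\zeta|^2),\qquad \Theta_t=|\xi-\eta|^2-R_0(z)+o(|\zeta|^2).
\]
The error terms are quadratic forms in $\zeta$ whose smooth coefficients vanish at $(0,X_0)$. It follows that $H_q=O(|\zeta|)$, that $H_q\zeta=(2z,-2(\xi-\eta))+o(|\zeta|)$, and that
\[
  H_q\Theta_t=-4\bigl(|\xi-\eta|^2+R_0(z)\bigr)+o(|\zeta|^2).
\]
We also have $Yz=2z+O(\eps|z|)$ on $\cG_\eps$. For $|\lambda|\leq1$ and small $\eps$, the map $\Phi_\lambda$ therefore sends $\cG_\eps$ into $\cG_{C\eps}$ and changes $|\zeta|$ by a bounded factor.

Take $\eps_0$ and $t_0$ small. By assumption, $|\Theta_t|\leq2\sigma/|t|$ at both $X$ and $\Phi_\lambda X$. If $R_0(v_0)>0$, then $H_q\Theta_t\leq-c|\zeta(X)|^2$ along the trajectory joining these points, so $c|\lambda||\zeta(X)|^2\leq4\sigma/|t|$. If $R_0(v_0)<0$, then $c|\zeta(X)|^2\leq\Theta_t(X)\leq2\sigma/|t|$, and the claim follows from $|\lambda|\leq1$.
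\end{proof}

We may decrease $\eps_0$ and $t_0$, and do so to keep all trajectories below inside our chart.

\subsection{A dispersive estimate}
Fix $0<\delta<1/2$. From now on, a \emph{symbol} is an $h$-dependent function supported in a small fixed neighborhood of $X_0$, or of $(x_0,\xi_0)$, with $|\partial^\alpha b|\leq C_\alpha h^{-\delta|\alpha|}$. Every family of symbols below satisfies these bounds uniformly in its parameters. In $\Op(b)$, the input is first multiplied by a fixed cutoff equal to $1$ over that neighborhood. Let $U(t)=e^{-ith\Delta/2}$, with $\Delta$ the Laplacian of $M\times M$.

We use the following properties of this calculus; see \cite[Chapters 4, 9, 11]{Zworski} and \cite[Section 3]{DG}. The operators $\Op(b)$ are uniformly bounded on $L^2$. Modulo $O(h^\infty)$ in operator norm, their adjoints and products are quantizations of symbols, supported respectively in the same set and in the intersection of the supports. Moreover, $\Op(b)\Op(b')=\Op(b)+O(h^\infty)$ if $b'=1$ near $\supp b$. Conjugation by $U(t)$, or by the pullback under $\Phi_\lambda$, gives modulo $O(h^\infty)$ the quantization of a symbol whose support is transported by $G_t$ or $\Phi_\lambda$.

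Fix a real $\omega\in C_c^\infty((-\frac12,\frac12))$ with $\int\omega(\lambda)e^{-2\lambda}\,d\lambda=1$, and define a bounded operator on $L^2(M\times M)$ by
\[
  \cA F=\int\omega(\lambda)\,F\circ\Phi_\lambda\,d\lambda .
\]

\begin{lemma}\label{lem:dispersive}
Let $h^\delta\lesssim s\leq1$, and let $b,b'$ be symbols supported in $\cG_{\eps_0}\cap\{s/2\leq|\zeta|\leq2s\}$. Then, for $0<|t|\leq t_0$,
\[
  \bigl\|\cA\Op(b)\,U(t)\Op(b')^*\cA^*\bigr\|\lesssim\min\Bigl\{1,\frac{h^\delta}{s|t|}\Bigr\}.
\]
\end{lemma}

\begin{proof}
The bound by a constant is immediate. For the other, set $\sigma=sh^\delta$. Where $|\zeta|\leq2s$, the first derivatives of $q_t$ are $O(s)$, while $1/\sigma\lesssim h^{-2\delta}$. Hence $\partial^\alpha(q_t/\sigma)=O(h^{-\delta|\alpha|})$ there for $\alpha\neq0$. In particular, multiplying $b$ or $b'$ by a smooth cutoff in $q_t/\sigma$ produces a symbol.

We first claim that $\cA\Op(b)=O(h^\infty)$ if $|q|\geq\sigma$ on $\supp b$. Indeed, $c=-i\sigma b/q$ is then a symbol, and
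\[
  \Op(b)=\frac h\sigma\,Y\Op(c)-\frac h\sigma\Op(Yc),
\]
where $Y$ acts on $c$ in the base variables. The operator $\cA Y$ has the same form as $\cA$, with $-\omega'$ in place of $\omega$. We have $h/\sigma\lesssim h^{1-2\delta}$, and $h^\delta s^{-1}Yc$ is a symbol because the coefficients of $Y$ are $O(s)$ on $\supp c$. Thus $\cA\Op(b)$ is a sum of two operators of the same type, each multiplied by $O(h^{1-2\delta})$. Iterating proves the claim.

Let $\chi_1\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$. By the claim, we may multiply both $b$ and $b'$ by $\chi_1(q/\sigma)$, at a cost of $O(h^\infty)$. After this, $|q_{-t}|\leq2\sigma$ on $G_t(\supp b')$ and $|q_t|\leq2\sigma$ on $G_{-t}(\supp b)$. By the transport of supports under $U(t)$, we may further multiply $b$ by $\chi_1(q_{-t}/3\sigma)$ and $b'$ by $\chi_1(q_t/3\sigma)$. It now suffices to show that
\begin{equation}\label{eq:half}
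  \|\cA\Op(b)\|^2\lesssim\frac{\sigma}{|t|s^2}=\frac{h^\delta}{s|t|}
\end{equation}
when $|q|$ and $|q_{-t}|$ are at most $6\sigma$ on $\supp b$, since the same argument applies to $b'$. Expand
\[
  \Op(b)^*\cA^*\cA\Op(b)=\iint\omega(\lambda)\omega(\lambda')\,\bigl(P_{\lambda'}\Op(b)\bigr)^*P_\lambda\Op(b)\,d\lambda\,d\lambda',
\]
where $P_\lambda F=F\circ\Phi_\lambda$. The integrand is bounded, and it is $O(h^\infty)$ unless $\Phi_{\lambda-\lambda'}(\supp b)$ meets $\supp b$. By Lemma \ref{lem:geometry}, this requires $|\lambda-\lambda'|\lesssim\sigma/(|t|s^2)$, and \eqref{eq:half} follows.
\end{proof}

\subsection{Summing over scales}
We now apply this estimate to $f\otimes f$.

\begin{proof}[Proof of Proposition \ref{prop:L4}]
Normalize $\|f\|=1$, take $h$ small, and put $\tilde f=\Op(a)f$. It is enough to prove the estimate with an additional power of $\log(1/h)$, since $\delta<1/2$ is arbitrary.

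\medskip\noindent\emph{Step 1: reduction to a linear estimate.}
Let $\Sigma\subset SM$ be a small hypersurface through $(x_0,v_0)$ transverse to the geodesic flow, with the measure $d\theta$ for which $d\theta\,dt$ is the Liouville measure. Let $\mathcal V$ be a short flow box around $\Sigma$. Choose $\Sigma$ and $\mathcal W$ so small that $|X-X_0|<\eps_0$ on $\mathcal W\times\mathcal W$, and that $|z/|z|-v_0|<\eps_0/2$ whenever $x=\gamma_\theta(t)$ and $y=\gamma_\theta(t')$ lie in $\pi(\mathcal W)$, with $\theta\in\Sigma$ and $-3\iota\leq t'<t\leq3\iota$.

For $\theta\in\Sigma$, let $f_\theta(t)=\tilde f(\gamma_\theta(t))$ when $|t|\leq3\iota$, and $f_\theta(t)=0$ otherwise. This function is smooth and supported near $0$. If $w=\psi\cdot\tilde f\circ\pi$, then $w_{\theta'}$ vanishes unless $\theta'=G_c\theta$ with $\theta\in\Sigma$ and $|c|\leq2\iota$. In that case it is a translate of $f_\theta$ multiplied by a function whose Fourier transform is uniformly bounded in $L^1$. By Young's inequality and Plancherel's theorem,
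\[
  [w]^2\lesssim\int_\Sigma\|\widehat{f_\theta}\|_{L^4}^2\,d\theta\lesssim\int_\Sigma\|f_\theta*f_\theta\|_{L^2}\,d\theta .
\]
For $F$ supported near $(x_0,x_0)$, $\theta\in\Sigma$, and $|c|\leq\iota$, define
\[
  \cR F(\theta,c)=\int_0^\iota F\bigl(\gamma_\theta(c+u),\gamma_\theta(c-u)\bigr)\,du,
  \qquad
  \|F\|_{\cR}=\int_\Sigma\|\cR F(\theta,\cdot)\|_{L^2}\,d\theta .
\]
Then $(f_\theta*f_\theta)(2c)=2\cR(\tilde f\otimes\tilde f)(\theta,c)$, so we must bound $\|\tilde f\otimes\tilde f\|_\cR$.

The variables $(\theta,c,u)$ are polar coordinates about the diagonal, in which the volume form of $M\times M$ is comparable to $u^{n-1}\,d\theta\,dc\,du$. In these coordinates $Y=2u\partial_u$, so $\cR\cA=\cR$ by our choice of $\omega$. Suppose that $F$ is supported on pairs $(x,y)$ which lie in a single ball of radius $O(r)$ and satisfy $|x-y|\gtrsim r$. The same is then true of $\cA F$, and the set of $\theta$ whose geodesic meets that ball has measure $O(r^{n-1})$. Applying the Cauchy--Schwarz inequality in $\theta$ and in $u$ gives
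\begin{equation}\label{eq:R}
  \|F\|_\cR^2=\|\cA F\|_\cR^2\lesssim r^{n-1}\cdot r\int|\cA F|^2\,d\theta\,dc\,du\lesssim r\,\|\cA F\|^2 .
\end{equation}

\medskip\noindent\emph{Step 2: dyadic decomposition.}
Choose a cutoff $\chi_2(z)$ with $\partial^\alpha\chi_2=O(h^{-\delta|\alpha|})$, supported where $|z|\geq h^\delta$ and $|z/|z|-v_0|<\eps_0$, and equal to $1$ where $|z|\geq2h^\delta$ and $|z/|z|-v_0|\leq\eps_0/2$. Only values $u\lesssim h^\delta$ contribute to $\cR((1-\chi_2)\tilde f\otimes\tilde f)$. The Cauchy--Schwarz inequality in $u$ therefore gives
\[
  \|(1-\chi_2)\tilde f\otimes\tilde f\|_\cR\lesssim h^{\delta/2}\int_\Sigma\|f_\theta\|_{L^2}^2\,d\theta\lesssim h^{\delta/2}.
\]
The remaining part is $\Op(\chi_2\,a\otimes a)(f\otimes f)$. We split its symbol dyadically into $O(\log^2(1/h))$ symbols $b$, each supported in
\[
  \cG_{\eps_0}\cap\{r/2\leq|z|\leq2r\}\cap\{s/2\leq|\zeta|\leq2s\},\qquad h^\delta/2\leq r\leq4s\lesssim\eps_0 .
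\]
It remains to show that, for each of these,
\begin{equation}\label{eq:goal}
  \|\Op(b)(f\otimes f)\|_\cR\lesssim\bigl(h^\delta\log(1/h)\bigr)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 3: averaging along the flow.}
Fix $\varphi\in C_c^\infty(\R^{2n})$ with integral $1$. For $\rho=(x_\rho,\xi_\rho)$, set
\[
  b_\rho(X)=b(X)\,\varphi\Bigl(\frac{x-x_\rho}r,\frac{\xi-\xi_\rho}s\Bigr),
  \qquad\text{so that}\qquad b=(rs)^{-n}\int b_\rho\,d\rho .
\]
Only $\rho$ near $(x_0,\xi_0)$ contribute, and we restrict to a small neighborhood of that point. Since we use the left quantization, \eqref{eq:R} applies to $\Op(b_\rho)(f\otimes f)$. Put $T=t_0r/(4s)\leq t_0$. As $G_t$ preserves $d\rho$, we obtain
\begin{equation}\label{eq:average}
  \|\Op(b)(f\otimes f)\|_\cR\lesssim r^{1/2}(rs)^{-n}\int\frac1T\int_0^T\|\cA\Op(b_{G_t\rho})(f\otimes f)\|\,dt\,d\rho .
\end{equation}

On $\supp b_{G_t\rho}$, both $(x,\xi)$ and $(y,\eta)$ lie within $O(r)$ of $G_t\rho$ in position and within $O(s)$ of it in momentum. When we flow back by a time $t\leq T$, the momenta remain within $O(s)$ of the central trajectory, and so the positions remain within $O(r+Ts)=O(r)$ of it. We can thus choose symbols $a_\rho$ on $T^*M$, supported in boxes about $\rho$ of size $O(r)$ in position and $O(s)$ in momentum, such that $a_\rho\otimes a_\rho=1$ near $G_{-t}(\supp b_{G_t\rho})$ for all $t\in[0,T]$. Put $f_\rho=\Op(a_\rho)f$. Since $U(t)(f\otimes f)=e^{-it/h}f\otimes f$,
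\[
  \|\cA\Op(b_{G_t\rho})(f\otimes f)\|=\|\cA\Op(b_{G_t\rho})U(t)(f_\rho\otimes f_\rho)\|+O(h^\infty).
\]

Consider the operator $\mathcal K\colon F\mapsto(\cA\Op(b_{G_t\rho})U(t)F)_{t\in[0,T]}$, with values in $L^2([0,T]\times M\times M)$. By Lemma \ref{lem:dispersive}, the operator-valued kernel of $\mathcal K\mathcal K^*$ has norm $O(\min\{1,h^\delta/(s|t-t'|)\})$. Schur's test gives $\|\mathcal K\|^2\lesssim s^{-1}h^\delta\log(1/h)$. As $sT$ is comparable to $r$, it follows that
\[
  \frac1T\int_0^T\|\cA\Op(b_{G_t\rho})(f\otimes f)\|\,dt
  \lesssim\Bigl(\frac{h^\delta\log(1/h)}{r}\Bigr)^{1/2}\|f_\rho\|^2+O(h^\infty).
\]
Finally, each point of $T^*M$ lies in $\supp a_\rho$ only for a set of $\rho$ of measure $O((rs)^n)$. Hence $(rs)^{-n}\int\Op(a_\rho)^*\Op(a_\rho)\,d\rho$ is the quantization of a symbol modulo $O(h^\infty)$, and so $(rs)^{-n}\int\|f_\rho\|^2\,d\rho\lesssim1$. Substituting into \eqref{eq:average} proves \eqref{eq:goal}.
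\end{proof}

\section{Characterizing flatness}\label{sec:flatness}

\subsection{Spreading from curvature}
We first combine the two propositions of Section \ref{sec:geodesics}.

\begin{proof}[Proof of Theorem \ref{thm:tech}]
(a) Fix $0<\eps<1$ and a compact set $\mathcal O'\subset\mathcal O$ of measure at least $\kappa-\eps$. Take finite smooth partitions of unity $(\psi_i)$ on $SM$ and $(a_m)$ on $S^*M$, and extend each $a_m$ to a function on $T^*M$ with small compact support. Let $\mathcal I$ be the set of pairs $(i,m)$ for which $\supp\psi_i\times\supp a_m$ meets $\mathcal O'$. By compactness, if the supports are small enough, Proposition \ref{prop:L4} applies to $\psi_i$ and $a_m$ for every $(i,m)\in\mathcal I$. With $h=1/\mu_j$, and quantizing in the chart associated with each pair, set
\[
  w_j=\sum_{(i,m)\in\mathcal I}\psi_i\cdot(\Op(a_m)\phi_j)\circ\pi .
\]
Choosing $\delta$ with $\beta<\delta<1/2$ and $\delta>0$, we find $\mu_j^{\beta/4}[w_j]\lesssim\mu_j^{(\beta-\delta)/4}\to0$.

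Expanding the square and integrating over the fibers of $SM$ shows that $V\|\phi_j\circ\pi-w_j\|_{L^2(SM)}^2=\langle B\phi_j,\phi_j\rangle$. Here $B$ is the identity plus a semiclassical operator with compactly supported symbol, and its principal symbol on $S^*M$ is the average over $v\in S_xM$ of
\[
  \Bigl(1-\sum_{(i,m)\in\mathcal I}\psi_i(x,v)\,a_m(x,\xi)\Bigr)^2 .
\]
This function takes values in $[0,1]$ and vanishes on $\mathcal O'$. By the local Weyl law, the averages over $j$ of $\langle B\phi_j,\phi_j\rangle$ have limit at most $1-\kappa+\eps$. Taking the root mean square over $j$ in Proposition \ref{prop:transfer} now gives
\[
  (1-\eps)\limsup_{J\to\infty}\frac1J\sum_{1\leq j\leq J}\bigl(1-\cE_j(\mu_j^\beta)\bigr)\leq1-\kappa+\eps ,
\]
and we let $\eps\to0$.

\medskip\noindent(b) Let $S_j$ be the supremum in the statement. After we discard the $\lfloor N\rfloor$ largest coefficients of $\phi_j\phi_k$, whose frequencies lie in at most $N$ windows, each remaining one has modulus at most $N^{-1/p}S_j$. Hence
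\[
  \cE_j(N)\leq V\,(N^{-1/p}S_j)^{2-p}S_j^p=VN^{1-2/p}S_j^2 .
\]
Choose $\beta<1/2$ with $\beta(1/p-1/2)>\gamma$. For any $\eps>0$, part (a) shows that the set of $j$ with $\cE_j(\mu_j^\beta)\geq\eps$ has lower density at least $\kappa-\eps$. All large $j$ in this set satisfy $S_j\geq\mu_j^\gamma$, and the claim follows.
\end{proof}

\subsection{The flat case and the exponent $2$}
The eigenbasis used below on flat manifolds is essentially that of \cite[Lemma 4.1]{SS}.

\begin{proof}[Proof of Theorems \ref{thm:lp} and \ref{thm:spread}]
If $g$ is not flat, then $\kappa>0$, and Theorem \ref{thm:tech} shows that no eigenbasis satisfies either condition.

If $g$ is flat, Bieberbach's theorem presents $M$ as the quotient of a flat torus by a finite group $H$ of isometries. This group permutes the lines spanned by the characters of the torus. The span of each orbit lies in an eigenspace, and its $H$-invariant subspace has dimension at most one. Normalizing these invariant functions gives an eigenbasis of $M$ whose elements involve disjoint sets of at most $|H|$ characters. This eigenbasis is uniformly bounded, so its triple product constants are too, and each product has at most $|H|^2$ terms. Both conditions follow.

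Finally, Burq and Lebeau \cite{BL} proved that every round sphere has an eigenbasis which is bounded in $L^4$. In that basis, $\sum_\ell|c_{jk\ell}|^2\leq\|\phi_j\|_{L^4}^2\|\phi_k\|_{L^4}^2$ is bounded.
\end{proof}

\section{Localized eigenbases on \texorpdfstring{$\mathbb S^2\times\mathbb T^{n-2}$}{S2 x T(n-2)}}\label{sec:example}

We construct spherical harmonics which approximately diagonalize all three components of angular momentum. For related localized bases, see Bourgain \cite{Bourgain} on the line and Han \cite{Han} on the sphere.

Let $J_1,J_2,J_3$ be the self-adjoint angular momentum operators on $\mathbb S^2$, so that $\Delta=\sum J_i^2$, and put $J_\pm=J_1\pm iJ_2$. The standard spherical harmonics $(Y_m)_{|m|\leq L}$ of degree $L$ satisfy
\[
  J_3Y_m=mY_m,\qquad J_+Y_m=\alpha_mY_{m+1},\qquad J_-Y_{m+1}=\alpha_mY_m,
\]
where $\alpha_m^2=L(L+1)-m(m+1)$. Cut $\{-L,\dots,L\}$ into intervals at the places where $\lfloor\sqrt{L+1-|m|}\rfloor$ changes, and merge the central interval with its neighbors. On each resulting interval $I$, the quantity $\sqrt{L+1-|m|}$ is comparable to $|I|$ and varies by $O(1)$. Both $\alpha_m$ and $\alpha_{m-1}$ are within $\sqrt{2L+1}$ of $\sqrt{(L+1)^2-m^2}$. For $m\in I$, they therefore equal $\alpha_I+O(\sqrt{L+1})$, where $0\leq\alpha_I\lesssim|I|\sqrt{L+1}$. The functions
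\begin{equation}\label{eq:basis}
  |I|^{-1/2}\sum_{m\in I}e^{im\vartheta}Y_m,\qquad \vartheta\in\frac{2\pi}{|I|}\{0,\dots,|I|-1\},
\end{equation}
form an eigenbasis of $\mathbb S^2$ as $L$, $I$, and $\vartheta$ vary.

\begin{lemma}\label{lem:localized}
Let $\phi$ be one of the functions \eqref{eq:basis}, and let $0<\eps\leq1$. There are a spherical harmonic $f$ of degree $L$ and $a\in\R^3$ such that
\[
  \|f-\phi\|^2\leq2\eps\qquad\text{and}\qquad\sum_{i=1}^3\|(J_i-a_i)f\|^2\lesssim\frac{L+1}{\eps}.
\]
Moreover, $\sum_i\|(J_i-a_i)\phi\|^2\lesssim(L+1)^{3/2}$.
\end{lemma}

\begin{proof}
Set
\[
  f=\sum_{m\in I}d_me^{im\vartheta}Y_m,\qquad
  d_m=|I|^{-1/2}\min\Bigl\{1,\frac{\dist(m,\mathbb Z\setminus I)}{\eps|I|}\Bigr\}.
\]
Then $\|f-\phi\|^2\leq2\eps$ and $\sum_{m\in\mathbb Z}|d_{m+1}-d_m|^2\leq4/(\eps|I|^2)$. Take $a_3\in I$ and $a_1\pm ia_2=\alpha_Ie^{\mp i\vartheta}$. We have $\|(J_3-a_3)f\|\leq|I|\lesssim\sqrt{L+1}$, while comparing coefficients gives
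\[
  \|(J_\pm-\alpha_Ie^{\mp i\vartheta})f\|^2\lesssim(L+1)+\alpha_I^2\sum_m|d_{m+1}-d_m|^2\lesssim\frac{L+1}\eps .
\]
For the last assertion, note that $f=\phi$ when $\eps=1/|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $(\phi_j)$ consist of the products of the functions \eqref{eq:basis} with the normalized characters of $\mathbb T^{n-2}$. Write $\Delta=\sum Z_i^2$, where the $Z_i$ are $J_1,J_2,J_3$ and the self-adjoint coordinate derivatives on the torus. Each $Z_i$ obeys the Leibniz rule.

Fix $j$ and $0<\eps\leq1$. Lemma \ref{lem:localized} provides a smooth $f$ and a real vector $a$ with
\[
  \|f-\phi_j\|^2\leq2\eps,\qquad Z_if=a_if+r_i,\qquad \sum_i\|r_i\|^2\lesssim\frac{1+\mu_j}\eps .
\]
For large $k$, it also provides a real vector $b=b(k)$ with $\|(Z_i-b_i)\phi_k\|\lesssim\mu_k^{3/4}$, so that $|b|\leq(1+o(1))\mu_k$. Define $\tau_k>0$ by $\tau_k^2=\mu_k^2+2a\cdot b$. Then $\tau_k=\mu_k+O(1)$ as $k\to\infty$, and the Leibniz rule gives
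\[
  (\Delta-\tau_k^2)(f\phi_k)=2\sum_ib_ir_i\phi_k+O_{L^2}(\mu_k^{3/4}),
\]
with constants depending on $f$. Since $|\mu-\tau_k|\leq|\mu^2-\tau_k^2|/\tau_k$ for $\mu\geq0$, we deduce
\[
  \|(\sqrt\Delta-\tau_k)(f\phi_k)\|^2\leq4\sum_i\|r_i\phi_k\|^2+o(1).
\]
For $N\geq4$, the interval $[\tau_k-N/4,\tau_k+N/4]$ meets at most $N$ windows. Chebyshev's inequality therefore yields
\[
  e_{jk}(N)\lesssim\|(\phi_j-f)\phi_k\|^2+\frac1{N^2}\sum_i\|r_i\phi_k\|^2+o(1).
\]
Averaging over $k$ with the local Weyl law, we obtain $\cE_j(N)\lesssim\eps+(1+\mu_j)/(\eps N^2)$. If $N\geq4\sqrt{1+\mu_j}$, take $\eps=\sqrt{1+\mu_j}/N$. Otherwise, the result follows from $\cE_j(N)\leq1$.
\end{proof}

\end{document}
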